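\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}

\newcommand{\Par}{\mathbin{\bindnasrepma}}
\newcommand{\Ten}{\otimes}
\newcommand{\LS}{\mathbf{L}^{*}}
\newcommand{\LC}{\mathbf{L}}
\newcommand{\LbS}{\mathbf{Lb}^{*}}
\newcommand{\Lb}{\mathbf{Lb}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\PM}{\langle\rangle}
\newcommand{\NM}{[\,]^{-1}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\prd}{\mathrm{prod}}
\newcommand{\Ant}{\mathrm{Ant}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Fn}{\mathsf{F}}
\newcommand{\An}{\mathsf{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Cubic-Time Algorithm for the Lambek Calculus with Brackets\\ of Bounded Order and Unbounded Nesting Depth}
\author{Claude}
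\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bracket modalities extend the Lambek calculus with a means of marking syntactic domains. Kanovich, Kuznetsov, Morrill, and Scedrov (2017) decide derivability in this extension in time $\mathrm{poly}(N,2^R,N^b)$, where $N$ is the size of the sequent, $R$ its order, and $b$ its bracket nesting depth. We remove the dependence on $b$ and obtain time $2^{O(R)}N^3$. The same algorithm runs in time $2^{O(r)}N^4$, where $r\le R$ is the order that remains when all brackets and modalities are erased. It works with or without empty antecedents. It also extends to parsing in time $2^{O(r)}N^{O(1)}$, even if the bracketing has to be found. Reductions from the clique problem show that the exponential factors cannot be made subexponential unless $\mathrm{FPT}=\mathrm{W}[1]$, and that the exponents $3$ and $4$ are optimal for combinatorial algorithms under the combinatorial $k$-Clique hypothesis.
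\end{abstract}

\section{Introduction}

In a categorial grammar based on Lambek's calculus $\LC$~\cite{Lambek}, words receive logical types, and to parse a sentence is to derive a sequent. As $\LC$ is associative, it cannot declare a phrase to be an island for extraction. Morrill~\cite{Morrill92} and Moortgat~\cite{Moortgat} added this ability by putting brackets into antecedents and controlling them with two modalities.

\emph{Types} are built from variables by $\BS$, $\SL$, $\cdot$ and the unary $\PM$, $\NM$. A \emph{meta-formula} is a finite sequence whose \emph{members} are types or bracketed meta-formulae $[\Gamma]$. A sequent has the form $\Gamma\to C$, with $\Gamma$ a meta-formula and $C$ a type. The calculus $\LbS$ has the axioms $p\to p$ and the following rules, where $\Delta(\;)$ is a meta-formula with a hole at any depth:
\[
\infer[(\BS\to)]{\Delta(\Pi,A\BS B)\to C}{\Pi\to A & \Delta(B)\to C}\qquad
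\infer[(\to\BS)]{\Pi\to A\BS B}{A,\Pi\to B}\qquad
\infer[(\cdot\to)]{\Delta(A\cdot B)\to C}{\Delta(A,B)\to C}
\]
\[
\infer[(\SL\to)]{\Delta(B\SL A,\Pi)\to C}{\Pi\to A & \Delta(B)\to C}\qquad
\infer[(\to\SL)]{\Pi\to B\SL A}{\Pi,A\to B}\qquad
\infer[(\to\cdot)]{\Gamma,\Pi\to A\cdot B}{\Gamma\to A & \Pi\to B}
\]
\[
\infer[(\PM\to)]{\Delta(\PM A)\to C}{\Delta([A])\to C}\qquad
\infer[(\to\PM)]{[\Pi]\to\PM A}{\Pi\to A}
\]
\[
\infer[(\NM\to)]{\Delta([\NM A])\to C}{\Delta(A)\to C}\qquad
\infer[(\to\NM)]{\Pi\to\NM A}{[\Pi]\to A}
\]
Requiring $\Pi$ to be non-empty in $(\to\BS)$ and $(\to\SL)$ gives $\Lb$. The fragments without brackets and modalities are $\LS$ and $\LC$. Cut is admissible in all four calculi~\cite{Moortgat}, and our derivations are cut-free.

Derivability in $\LC$ and $\LS$ is NP-complete~\cite{Pentus06}. For types of bounded order, Pentus~\cite{Pentus10} decides $\LS$ in polynomial time, and Fowler~\cite{Fowler} has a cubic algorithm for the product-free case. Brackets cannot simply be treated as further variables, as Fadda and Morrill~\cite{FM} observed. Kanovich, Kuznetsov, Morrill, and Scedrov~\cite{KKMS} therefore intersect Pentus' tabulation with a finite automaton which checks that brackets are linked in pairs. The automaton stores a stack of positions, so the degree of the resulting polynomial grows with the nesting depth of brackets. As far as we know, their bound has not been improved.

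The same paper asks for an algorithm for $\Lb$, for an efficient parser, and whether grammars with brackets are context free. Kanazawa~\cite{Kanazawa} answered the last question positively. His context free grammar has a non-terminal for every type up to the length of the lexical ones, and so is exponentially large. Morrill, Kuznetsov, Kanovich, and Scedrov~\cite{MKKS} considered \emph{bracket induction}, that is, parsing a string whose brackets are not supplied. Their method is backward proof search, for which we know of no polynomial bound.

We eliminate the nesting depth from the exponent, answer the other two questions, and include bracket induction. The main step is a \emph{flattening theorem}: a modality is either matched, like an atom, with a modality elsewhere in the sequent, or cancelled against one inside its own scope. In both cases the side condition is a smaller sequent that depends only on the two occurrences. For the brackets of the antecedent, a dichotomy of this kind is due to J\"ager~\cite{Jaeger} (see also~\cite{Kanazawa}); there the side condition involves an interpolant, for which there are exponentially many candidates. Our cancellation step also resembles the reasoning about contexts in de Groote's algorithm for the non-associative calculus~\cite{deGroote}.

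Section~\ref{S:main} states the results. Section~\ref{S:flat} proves the flattening theorem, and Section~\ref{S:nets} gives the proof net criterion we need. Section~\ref{S:params} represents all flattenings compactly and bounds the size of the representation. The algorithm is in Section~\ref{S:algo}, its extension to parsing in Section~\ref{S:parse}, and the lower bounds in Section~\ref{S:lower}. Section~\ref{S:future} lists what remains open.

\section{The Main Result}\label{S:main}

Let $S$ be a sequent. Its \emph{size} $N$ is the number of occurrences of variables, connectives, and brackets. Its \emph{bracket nesting depth} $b$ is the largest number of modalities and pairs of brackets on a branch of its syntax tree. We take the definition of order from~\cite{KKMS}.

\begin{definition}
Let $\prd(A)=1$ if the main connective of $A$ is $\cdot$ or $\PM$, and $\prd(A)=0$ otherwise. Put
\begin{gather*}
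\ord(p)=0,\qquad \ord(A\cdot B)=\max\{\ord(A),\ord(B)\},\\
\ord(A\BS B)=\ord(B\SL A)=\max\{\ord(A)+1,\ \ord(B)+\prd(B)\},\\
\ord(\PM A)=\ord(A),\qquad \ord(\NM A)=\max\{\ord(A)+\prd(A),\ 1\},\\
\ord(\Gamma\to C)=\max\{\ord(\Gamma)+1,\ \ord(C)+\prd(C)\},
\end{gather*}
where $\ord(\Gamma)$ is the largest order of a type in $\Gamma$, or $0$ if there is none. The \emph{skeleton} $S^\circ$ is obtained by erasing all brackets and modalities from $S$. The \emph{order} of $S$ is $R=\ord(S)$, and its \emph{skeleton order} is $r=\ord(S^\circ)$.
\end{definition}

Occurrences in $S$ have the usual polarities. The succedent is positive, the antecedent is negative, and polarity changes exactly on passing to the denominator of a division.

\begin{definition}
A \emph{modal occurrence} is an occurrence of $[\Gamma]$, $\PM A$, or $\NM A$. Its \emph{body} is $\Gamma$ or $A$. It is \emph{closing} if it is a positive $\PM A$ or a negative $\NM A$, and \emph{opening} otherwise. List the modal occurrences along a branch of $S$, and count the maximal blocks of consecutive closing ones. The largest count over all branches is the \emph{modal alternation depth} $\kappa$.
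\end{definition}

Clearly $\kappa\le b\le N$. Lemma~\ref{L:order} shows that $r\le R$ and $\kappa\le R$. Time is measured on a unit-cost RAM.

\begin{theorem}\label{T:main}
Derivability in $\LbS$ and in $\Lb$ is decidable in time $2^{O(r)}(\kappa+1)N^3$. In particular, it is decidable in time $2^{O(R)}N^3$ and in time $2^{O(r)}N^4$.
\end{theorem}

Thus only the skeleton contributes to the exponential factor. For example, sequents without divisions have $r=1$, although their $R$ and $b$ are unbounded.

A \emph{lexicon} assigns finitely many types to each letter of an alphabet.

\begin{theorem}\label{T:parse}
For each of $\LbS$ and $\Lb$, the following problem is decidable in time $2^{O(r)}N^{O(1)}$. Given a lexicon, a type $C$, and a word, can one choose a type for each position and insert brackets so that the resulting antecedent derives $C$? Here $N$ is the size of the whole input, and $r$ is the largest order of the skeleton of a type in it. The same bound holds if the bracketing is prescribed.
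\end{theorem}

In the last theorem, $k$-Clique is the problem of deciding whether a graph on $n$ vertices has a clique of size $k$.

\begin{theorem}\label{T:lower}
The following hold for each of $\LbS$ and $\Lb$, with an absolute constant $r_0$.
\begin{enumerate}
\item[(a)] If derivability of sequents with $b\le2$ is decidable in time $2^{o(R)}N^{O(1)}$, then $k$-Clique is decidable in time $f(k)\,n^{O(1)}$ for some function $f$.
\item[(b)] Let $0<\varepsilon\le1$. Suppose that derivability is decidable in time $O(N^{4-\varepsilon})$ for sequents with $r\le r_0$, or in time $O(N^{3-\varepsilon})$ for sequents with $R\le r_0$ and $b=0$. Then $4k$-Clique is decidable in time $O(n^{4k-1})$ for every fixed $k\ge5/\varepsilon$.
\end{enumerate}
\end{theorem}

The conclusion of (a) is the uniform version of $\mathrm{FPT}=\mathrm{W}[1]$. We do not rely on the Exponential Time Hypothesis, a refutation of which has recently been announced~\cite{OpenAI}; see~\cite{Molter} for lower bounds that use $\mathrm{FPT}\ne\mathrm{W}[1]$ instead.

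The conclusion of (b) can be reached by fast matrix multiplication, so (b) is informative for \emph{combinatorial} algorithms, as in~\cite{ABV}. The combinatorial $k$-Clique hypothesis says that no such algorithm takes time $O(n^{k-\delta})$ with $\delta>0$. Our algorithm and our reductions are combinatorial.

\section{Flattening}\label{S:flat}

Fix one of the two calculi. Call a sequence of modal occurrences \emph{balanced} if it is a well-formed parenthesis word when opening occurrences are read as left parentheses and closing ones as right parentheses. The empty sequence is balanced.

\begin{definition}
A \emph{link} is a pair $(m,m')$ of disjoint modal occurrences, $m$ negative and $m'$ positive, of one of the forms
\[
([\Gamma],\PM B),\qquad(\PM A,\PM B),\qquad(\NM A,\NM B).
\]
Its \emph{test} is the sequent whose antecedent is the body of $m$ and whose succedent is the body of $m'$.

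A \emph{jump} is a pair $(f,e)$, where $f$ is opening, $e$ is a closing occurrence of the same polarity inside $f$, and the modal occurrences strictly between them on the branch form a balanced sequence. Let $\Theta$ be the body of $f$ with $e$ replaced by a fresh variable $x$. The \emph{test} of the jump is $\Theta\to x$ if $f$ is negative, and $x\to\Theta$ if $f$ is positive.

A link or jump is \emph{valid} if its test is derivable.
\end{definition}

Every link consists of one opening and one closing occurrence. Every closing occurrence $e$ belongs to at most one jump, because a right parenthesis has at most one matching left parenthesis.

\begin{definition}
A \emph{flattening} of $S$ is produced from the root downwards. Variables, commas, and binary connectives are kept. A modal occurrence $m$ that is reached is treated in one of two ways:
\begin{enumerate}
\item it is \emph{frozen}, that is, replaced by a new variable $\hat m$; or
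\item for some valid jump $(m,e)$, it is replaced by a flattening of the body of $e$.
\end{enumerate}
A \emph{flat derivation} is a derivation of a flattening in $\LS$ (for $\LbS$) or $\LC$ (for $\Lb$), with the additional axioms $\hat m\to\hat m'$ for valid links $(m,m')$.
\end{definition}

For example, let $V=\PM\mathit{np}\BS s$. The sentence ``[{\sl Ann}] {\sl left} [{\sl without paying}]'' gives the sequent
\[
[\mathit{np}],\ V,\ [\,\NM(V\BS V)\SL V,\ V\,]\to s .
\]
The second bracket jumps to $\NM(V\BS V)$, with the derivable test $x\SL V,V\to x$. Freezing the remaining modal occurrences yields
\[
a_1,\ a_2\BS s,\ (a_3\BS s)\BS(a_4\BS s)\to s .
\]
This follows from $a_1\to a_4$ and $a_3\to a_2$, and both links have the test $\mathit{np}\to\mathit{np}$. On the other hand, the sequent $[\NM p],[\NM q]\to\PM\NM(p\cdot q)$ of Fadda and Morrill~\cite{FM} has no flat derivation. Its succedent must be frozen, and neither bracket has a valid link with it.

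We shall use two observations about an occurrence $e$ that is frozen in a flattening. First, the modal occurrences above $e$ form a balanced sequence, since they are consumed by jumps. Second, $e$ does not occur in the test of any jump that was used, nor in the test of a link between other frozen occurrences. So we may exchange $e$ for a variable without affecting those tests. Conversely, a variable that survives in a flattening may be exchanged for a frozen occurrence.

\begin{theorem}\label{T:flat}
A sequent is derivable if and only if one of its flattenings has a flat derivation.
\end{theorem}

\begin{proof}
\textbf{The ``if'' part.} In a flat derivation, replace each $\hat m$ by $m$. The additional axioms become derivable sequents, by the modal rules applied to their tests. A variable standing for a bracket occurs only as a member of antecedents, so the rules remain correct. Hence the flattening, with its frozen occurrences restored, is derivable.

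It remains to undo the jumps. Let $(f,e)$ be a valid jump, and let $D$ be the body of $e$. Substitute $e$ for $x$ in the test. If $f$ is negative, its body derives $\NM D$. A cut with $[\NM D]\to D$, followed by $(\PM\to)$ if $f$ is a type, gives $f\to D$. If $f$ is positive, then $\PM D$ derives its body. A cut with $[D]\to\PM D$ and the rule $(\to\NM)$ give $D\to f$.

By induction on expressions and monotonicity of the binary connectives, each member of the antecedent either equals or derives its restored flattening, and the restored flattening of the succedent derives the succedent. Cut now gives $S$.

\textbf{The ``only if'' part.} We use induction on the number of connectives in $S$, counting modalities but not brackets. Axioms are their own flattenings. Otherwise consider the last rule of a derivation. Its premises have fewer connectives, so we may fix flat derivations for them.

\emph{Case 1: a left rule acts inside a member $[\Theta]$ of the antecedent.} The main premise has a member $[\Theta_0]$ in its place. If $[\Theta_0]$ is frozen, it is linked to some $\PM B$, and $\Theta_0\to B$ is derivable. The same rule gives $\Theta\to B$, so the link stays valid.

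If $[\Theta_0]$ jumps to $e$, then $e$ also occurs in $\Theta$. The sequence of modal occurrences in between is unchanged, except that $(\PM\to)$ may replace one opening occurrence by another, and $(\NM\to)$ may insert an opening occurrence immediately followed by a closing one. So $([\Theta],e)$ is a jump. Its test follows from the old test by the same rule. In both subcases the flat derivation for the main premise serves for $S$.

In the remaining cases the rule acts at the top level.

\emph{Case 2: a rule for $\BS$, $\SL$, or $\cdot$.} Apply the same rule to the flat derivations of the premises. Flattening preserves the number of members of an antecedent, so non-emptiness conditions are respected.

\emph{Case 3: $(\PM\to)$.} The occurrences $[A]$ and $\PM A$ have the same links and jumps, with the same tests.

\emph{Case 4: $(\NM\to)$.} Use the jump from $[\NM A]$ to $\NM A$, whose test is $x\to x$.

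\emph{Case 5: $(\to\PM)$.} Freeze both sides. The test of the link between them is the premise.

\emph{Case 6: $(\to\NM)$.} Here $S$ is $\Pi\to\NM A$, and we have a flat derivation for $[\Pi]\to A$.

Suppose that $[\Pi]$ jumps to $e=\NM D$. Then our flat derivation is also one for $D\to A$. By the ``if'' part, this sequent is derivable, so $(e,\NM A)$ is a valid link of $S$. The test of the jump is $\Pi'\to x$, where $\Pi'$ is $\Pi$ with $x$ in place of $e$. It is derivable and has fewer connectives than $S$, so it has a flat derivation. Both occurrences of $x$ must survive there, and they form an axiom. Replace them by the frozen occurrences $e$ and $\NM A$. This gives a flat derivation for $S$.

Suppose instead that $[\Pi]$ is frozen. It is then linked to a frozen positive occurrence $e=\PM D$ in $A$, and $\Pi\to D$ is derivable. Replace both ends of this link by $x$. We obtain a flat derivation for $x\to A'$, where $A'$ is $A$ with $x$ in place of $e$. By the ``if'' part, $x\to A'$ is derivable. The modal occurrences above $e$ in $A$ are balanced, so $(\NM A,e)$ is a valid jump of $S$. Finally, $\Pi\to D$ has a flat derivation by induction, and through this jump it is a flat derivation for $S$.
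\end{proof}

\section{Proof Nets}\label{S:nets}

This section concerns sequents without brackets or modalities, possibly with additional axioms between variables. We use a form of Pentus' criterion~\cite{Pentus98,Pentus10}, with acyclicity expressed by numerical time stamps. We include the short proof, one half of which is the usual focusing argument~\cite{Andreoli}.

Translate types as in~\cite{Pentus98,KKMS}: $p^+=p$, $p^-=\bar p$, and
\begin{align*}
(A\cdot B)^+&=A^+\Ten B^+, & (A\BS B)^+&=A^-\Par B^+, & (B\SL A)^+&=B^+\Par A^-,\\
(A\cdot B)^-&=B^-\Par A^-, & (A\BS B)^-&=B^-\Ten A^+, & (B\SL A)^-&=A^+\Ten B^-.
\end{align*}
The sequent $A_1,\dots,A_k\to C$ becomes the cyclic sequence $A_k^-,\dots,A_1^-,C^+$. The \emph{cyclic calculus} has an axiom $\bar p,q$ for each axiom $p\to q$, and the rules
\[
\infer{\Phi,X\Par Y}{\Phi,X,Y}\qquad\qquad
\infer{\Phi,X\Ten Y,\Psi}{\Phi,X & Y,\Psi}
\]
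By induction, a derivable cyclic sequence of translated types has exactly one positive member. Hence cyclic derivations correspond rule by rule to $\LS$-derivations. The $\LC$-derivations are those in which every sequence has at least two members.

Write a sequence as a word $\diamond X_1\diamond\dots\diamond X_k$, in which connectives and literals alternate, and place it on a circle. A \emph{cluster} is a maximal connected set of nodes with the same binary connective in the tree of some $X_i$. A \emph{timing} gives each cluster a positive rational number, its \emph{time}, which is larger than the times of the clusters above it. A connective has the time of its cluster, and $\diamond$ has time $0$.

\begin{definition}
A \emph{proof net} is a pairing of the literal occurrences by non-crossing chords, each of which joins the two literals of an axiom, such that:
\begin{enumerate}
\item every region of the disc has exactly one $\Par$ or $\diamond$ on its border;
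\item for some timing, every $\Ten$ is later than the $\Par$ or $\diamond$ of its region.
\end{enumerate}
A cluster is \emph{closed} if no chord leaves the subformula headed by its top node.
\end{definition}

\begin{lemma}\label{L:nets}
A pairing is the set of axioms of a cyclic derivation if and only if it is a proof net. Such a derivation has only sequences with at least two members if and only if no cluster is closed.
\end{lemma}

\begin{proof}
We build a net by induction on a derivation. An axiom has two regions, each with one $\diamond$. The $\Par$-rule turns a $\diamond$ into $\Par$. Give the resulting top cluster a positive time smaller than all other positive times.

The $\Ten$-rule merges two regions, each containing a $\diamond$, into a region containing one $\diamond$ and the new $\Ten$. Multiply the times in the first premise by a positive constant, so that the top cluster of $X$, if any, has time $1$ if it consists of $\Ten$'s, and a time greater than $1$ otherwise. Do the same for $Y$ in the second premise. Give the new $\Ten$ time $1$. All required inequalities then hold.

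For the converse, use induction on the number of $\Par$'s and $\Ten$'s. If there are none, a word with $n$ literals has $n$ symbols $\diamond$ and $n/2+1$ regions, so it is an axiom. If some member has main connective $\Par$, replace that connective by $\diamond$. The result is again a net, and the $\Par$-rule applies.

Otherwise, take a main connective $c$ of least time; it is a $\Ten$. Every $\Par$ lies below some main connective and is therefore later than $c$. So the region of $c$ contains a $\diamond$. Cut the disc along the chord from $c$ to this $\diamond$, and close each half with a copy of $\diamond$. This gives nets for the two premises of a $\Ten$-rule.

For the second claim, suppose that a sequence with one member occurs. Moving upwards through $\Ten$-rules, we reach a sequence whose only member is $X\Par Y$. It is either the end sequence or a premise of a $\Ten$-rule in which $X\Par Y$ is active. So this $\Par$ is the top node of a closed cluster.

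Conversely, induction on derivations shows that the chords connect all members of a derivable sequence. The subformula headed by a cluster is a member of some sequence in the derivation. If the cluster is closed, it is the only member.
\end{proof}

Given a timing, form the \emph{timed word} as follows. Replace each connective by $(\Par,t)$ or $(\Ten,t)$, where $t$ is its time, replace each $\diamond$ by $(\Par,0)$, and append an end marker $(\Ten,\infty)$. Consider the following productions, for all times $t<u$ and all literals $\ell,\ell'$ that form an axiom:
\begin{equation}\label{E:grammar}
\Fn_t\Rightarrow(\Par,t)\ \mid\ \Fn_t\,\An\,(\Ten,u)\ \mid\ (\Ten,u)\,\An\,\Fn_t,
\qquad\qquad
\An\Rightarrow\ell\,\Fn_t\,\ell' .
\end{equation}
Here $\An$ generates a chord together with everything it encloses. The symbol $\Fn_t$ generates the border of a region that has one $\Par$ or $\diamond$, of time $t$, and otherwise only later $\Ten$'s. The region containing the first letter is generated by $\Fn_0$, together with the end marker. Thus the derivations of a timed word from $\Fn_0$ describe exactly the proof nets that this timing certifies.

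\section{Schemes and Their Complexity Parameters}\label{S:params}

A sequent may have exponentially many flattenings. We represent them by trees with choice nodes.

The \emph{parts} of $S$ are its antecedent, its succedent, and the bodies of its modal occurrences. A part has a polarity and is a sequence of members; a type counts as a sequence of length one.

\begin{definition}
The \emph{scheme} of an occurrence of a type or a bracket is the following tree.
\begin{itemize}
\item A variable or a closing occurrence gives a leaf.
\item A binary connective gives a node labelled $\Par$ or $\Ten$, whose children are the schemes of its arguments. The label and the order of the children follow the translation of Section~\ref{S:nets}.
\item An opening occurrence $f$ gives a \emph{choice node}. One child is a leaf for $f$ itself. For each jump $(f,e)$, valid or not, there is a further child, the scheme of the body of $e$. The edge to this child is \emph{guarded} by $(f,e)$.
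\end{itemize}
The scheme of a part is the sequence of schemes of its members. A binary node is a \emph{head} if it has no binary ancestor, or if its nearest binary ancestor has the other label.
\end{definition}

Select one child at every choice node, using only valid guards. The results are exactly the translations of flattenings, and the heads that remain are the top nodes of their clusters. An occurrence of $S$ is represented at most once in the scheme of a given part, because each closing occurrence belongs to at most one jump. All schemes can be built in time $O(N^2)$.

\begin{lemma}\label{L:order}
We have $r\le R$ and $\kappa\le R$. A branch of a scheme contains at most $d=2r+1$ heads.
\end{lemma}

\begin{proof}
Simultaneous induction on $A$ gives $\ord(A^\circ)\le\ord(A)$ and $\ord(A^\circ)+\prd(A^\circ)\le\ord(A)+\prd(A)$. Hence $r\le R$.

Label the positive products, the negative divisions, and the closing occurrences of a sequent by $\Ten$. Label its other connectives and brackets by $\Par$. We use the estimate of~\cite[Section~4]{KKMS}: on any branch, the number of maximal blocks of $\Ten$'s is at most the order of the sequent. It follows by simultaneous induction from two statements about a type $A$. If $A$ is negative, a branch of $A$ has at most $\ord(A)$ blocks. If $A$ is positive, the same holds when a block starting at the root is not counted, and such a block exists exactly when $\prd(A)=1$.

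Applied to $S$, the estimate gives $\kappa\le R$. The labels on a branch of a scheme form a subsequence of the labels on a branch of $S^\circ$. So they have at most $r$ blocks of $\Ten$'s, and at most $r+1$ blocks of $\Par$'s.
\end{proof}

Different schemes can share occurrences. The next lemma bounds this overlap, and is the source of the factor $\kappa+1$ in Theorem~\ref{T:main}.

\begin{lemma}\label{L:overlap}
The schemes of the antecedent, the succedent, and the bodies of opening occurrences have total size $O(N)$. The schemes of the bodies of closing occurrences have total size $O(\kappa N)$.
\end{lemma}

\begin{proof}
Regard $S$ itself as an opening occurrence above all others, and fix an occurrence $v$. If $v$ is represented in the scheme of the body of $m$, then the modal occurrences strictly between $m$ and $v$ are balanced. Let $m_1,\dots,m_k$ be all occurrences $m$ above $v$ with the latter property, outermost first.

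For $i>1$, the modal occurrences after $m_{i-1}$, up to and including $m_i$, form a non-empty balanced sequence. This sequence starts with an opening occurrence and ends with a closing one. So only $m_1$ can be opening, and the closing $m_i$ lie in different blocks. Hence there are at most $\kappa$ closing ones. Summing over $v$ proves both bounds.
\end{proof}

\section{The Algorithm}\label{S:algo}

We must decide $S$ and the tests of all its links and jumps. Call these sequents \emph{queries}. For each query we build an automaton that reads the timed words of its flattenings, and we intersect it with the grammar~\eqref{E:grammar}. The automaton is infinite, since it stores rational numbers. Only their relative order matters, however, which makes the computation finite. This is a standard device for automata over ordered data~\cite{BKL}, and here it takes the place of the profiles of~\cite{Pentus10,KKMS}.

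\paragraph{Automata for parts.}
A \emph{stack} for a node $v$ of a scheme is a sequence $s=(t_1<\dots<t_h)$ of positive rationals, where $h\le d$ is the number of heads strictly above $v$. Each entry is marked or unmarked. The states are the triples $(v,{\downarrow},s)$ and $(v,{\uparrow},s)$, for entering and leaving $v$. The transitions are as follows.
\begin{itemize}
\item On entering a binary node, make an $\varepsilon$-move to enter its first child. If the node is a head, push an arbitrary larger positive rational, unmarked.
\item On leaving the first child, read $(c,t)$ and enter the second child. Here $c$ is the label of the node and $t$ is the last entry of the stack.
\item On leaving the second child, make an $\varepsilon$-move to leave the node, popping the last entry if the node is a head. For $\Lb$, only a marked entry may be popped.
\item On entering a choice node, make an $\varepsilon$-move to enter any child, subject to the guard of that edge. On leaving a child, make an $\varepsilon$-move to leave the node.
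\item On entering a leaf $v$, choose $j\in\{1,\dots,h+1\}$, read the letter $(v,s,j)$, mark $t_j,\dots,t_h$, and leave $v$.
\end{itemize}
For a part, concatenate the automata of its members in reverse order, and put a transition reading $(\Par,0)$ before each of them. An empty part has a single state. After a positive part, add a transition reading $(\Ten,\infty)$.

Two letters $(v,s,j)$ and $(v',s',j')$ \emph{match} if the following hold.
\begin{enumerate}
\item The leaves $v,v'$ are opposite occurrences of one variable, or they form a link. In the second case the match is guarded by that link.
\item The $j$th entry of $s$, if it exists, does not occur in $s'$. Likewise, the $j'$th entry of $s'$, if it exists, does not occur in $s$.
\end{enumerate}
From now on, $\ell$ and $\ell'$ in~\eqref{E:grammar} range over matching letters.

\paragraph{Automata for queries.}
The automaton of a query consists of the automaton of a negative part, an $\varepsilon$-move, and the automaton of a positive part. For $S$, the parts are its antecedent and succedent. For a link, they are the two bodies. For a jump $(f,e)$, one part is the body of $f$, unchanged. The other is an auxiliary part of the opposite polarity, consisting of a single leaf $x$ that matches only the leaf $e$.

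\begin{lemma}\label{L:automaton}
Allow exactly the valid guards. Then the automaton of a query accepts a word generated by $\Fn_0$ if and only if the query is derivable.
\end{lemma}

\begin{proof}
An accepting run consists of a selection at the choice nodes, a timing of the selected formulae, and a number $j$ for each leaf. For $S$ and for links, the selections are the flattenings of the query. For a jump $(f,e)$, any pairing must join $x$ to $e$. So only selections containing the leaf $e$ matter, and these are the flattenings of the test in which both occurrences of $x$ survive. No other flattening of the test has a flat derivation.

For $\LbS$, we may always take $j=h+1$, which makes the second matching condition void. The claim then follows from Lemma~\ref{L:nets} and Theorem~\ref{T:flat}.

For $\Lb$, we must show that the marks enforce exactly the absence of closed clusters. Suppose that a leaf marks $t_j,\dots,t_h$. The matching leaf does not have $t_j$ on its stack. Hence it lies outside the subformula headed by the $j$th cluster, and outside those headed by the deeper clusters. Every entry is marked before it is popped, so no cluster is closed.

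Conversely, take a net without closed clusters. All conditions on a timing are strict inequalities, so we may give different clusters different times. At each leaf, let $j$ be the index of the outermost cluster whose subformula its chord leaves, or $h+1$ if there is none. Then paired letters match, and every entry gets marked.
\end{proof}

\paragraph{The deduction system.}
An \emph{item} $[Z,\alpha,\beta]$, with $Z$ equal to $\An$ or some $\Fn_t$, asserts that a path from state $\alpha$ to state $\beta$ reads a word generated by $Z$. Items are derived by four kinds of rules.
\begin{enumerate}
\item A transition from $\alpha$ to $\beta$ reading $(\Par,t)$ gives $[\Fn_t,\alpha,\beta]$.
\item The items $[\Fn_t,\alpha,\gamma]$ and $[\An,\gamma,\gamma']$, with a transition from $\gamma'$ to $\beta$ reading $(\Ten,u)$, $u>t$, give $[\Fn_t,\alpha,\beta]$. The mirror image of this rule is also included.
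\item The item $[\Fn_t,\alpha',\beta']$, with transitions from $\alpha$ to $\alpha'$ and from $\beta'$ to $\beta$ reading matching letters, gives $[\An,\alpha,\beta]$.
\item Any item may be extended by an $\varepsilon$-move at either end.
\end{enumerate}
Treat each link and jump as a proposition, and make it an extra premise of every rule instance that it guards. Finally, for each query, let the item $[\Fn_0,\alpha,\beta]$ between its initial and final states imply its link or jump or, for $S$, the answer ``yes''.

A path never returns to a part that it has left. So an item with both states in one part has the same meaning in every query that uses this part, and we keep a single copy of it. Items that span two parts belong to their query.

\begin{lemma}\label{L:horn}
The system derives exactly the valid links and jumps. It derives ``yes'' if and only if $S$ is derivable.
\end{lemma}

\begin{proof}
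For a fixed set of allowed guards, rules 1--4 derive exactly the true items. By induction on deductions and Lemma~\ref{L:automaton}, every derived link or jump is valid, and ``yes'' is derived only if $S$ is derivable.

For the converse, use induction on the number of modal occurrences in a derivable query. A flat derivation for it uses only valid links and jumps whose tests have fewer modal occurrences. These are derived by the induction hypothesis. Hence so is the item between the initial and final states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Increasing bijections of the positive rationals act on states, items, and rule instances; they fix $0$, $\infty$, and the guards. They preserve the system, so the set of derivable items is a union of orbits. Replace each item by its orbit. This gives a set of propositional Horn clauses with the same consequences. Indeed, if the orbits of the premises of a rule instance are derivable, then so are those very premises, and hence so is its conclusion.

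Any increasing bijection between two finite sets of positive rationals extends to all of them. An orbit is therefore determined by its discrete data and by the relative order of its rationals. A rule instance mentions at most four stacks and one further time. These form five increasing sequences with at most $4d+1$ entries in total. To describe their relative order, list the distinct values increasingly, and record for each value which sequences contain it. There are at most $32^{4d+1}$ such patterns. The marks and the numbers $j$ contribute another factor $2^{O(d)}$.

Call a state or transition, with its rationals, marks, and number $j$ forgotten, a \emph{control element}. Apart from the data just counted, a rule instance is determined by at most three control elements. For example, rule 2 needs $\alpha$, $\gamma$, and the transition. Let $M_P=O(N)$ be the number of control elements of a part $P$. It is linear in the size of the scheme of $P$, up to an additive constant. By Lemma~\ref{L:overlap}, the triples of control elements lying in a single part number
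\[
\sum_P M_P^3=O(N^2)\sum_P M_P=O((\kappa+1)N^3).
\]

A query with parts $P$ and $Q$ has $O(M_PM_QN)$ further triples. Every link joins the body of an opening occurrence to the body of a closing one. So, again by Lemma~\ref{L:overlap}, all links together contribute
\[
O(N)\cdot O(\kappa N)\cdot O(N)=O(\kappa N^3).
\]
There are at most $N$ jumps. Each has one part of constant size and contributes $O(N^2)$. The query $S$ contributes $O(N^3)$.

As $d=2r+1$, there are $2^{O(r)}(\kappa+1)N^3$ clauses. They can be listed within the same time bound by enumerating triples and patterns. The consequences of a set of Horn clauses are computable in linear time~\cite{DG}, and Lemma~\ref{L:horn} gives the answer. The two special cases follow from $r,\kappa\le R$ and $\kappa\le N$.
\end{proof}

\section{Parsing and Bracket Induction}\label{S:parse}

Both problems in Theorem~\ref{T:parse} are instances of a single problem about graphs.

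\begin{definition}
A \emph{chart} is a finite directed graph in which every edge is labelled by a type or by an ordered pair of vertices. The sets $\Ant(p,q)$ of meta-formulae are the least sets with the following property. Take a path from $p$ to $q$, possibly empty. Replace each edge labelled by a type with that type, and each edge labelled $(p',q')$ with $[\Gamma]$ for some $\Gamma\in\Ant(p',q')$. Then the resulting sequence belongs to $\Ant(p,q)$.
\end{definition}

For a word of length $n$, take the vertices $0,\dots,n$. Draw an edge from $i-1$ to $i$ for each type of the $i$th letter, and an edge from $i$ to $j$ labelled $(i,j)$ whenever $i\le j$. Then $\Ant(0,n)$ consists of all bracketings of all type assignments. If the bracketing is prescribed, use a separate chain of vertices for the contents of each pair of brackets. In the enclosing chain, represent the pair by one edge labelled with the two ends of its chain.

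\begin{proof}[Proof of Theorem~\ref{T:parse}]
Let $\Sub$ be the set of subformulae of $C$ and of the types in the chart. For $B\in\Sub$, call $(p,q,B)$ \emph{true} if some $\Gamma\in\Ant(p,q)$ makes $\Gamma\to B$ derivable. We compute all true triples.

First use Theorem~\ref{T:main} to decide the tests of all links between members of $\Sub$ and of all jumps inside them, in both polarities. There are polynomially many tests, each of skeleton order at most $r+1$.

Next we build a set $\mathcal D$ of triples, starting from the empty set. In each round, turn the chart into an automaton by reversing its edges and replacing each by a transition reading $(\Par,0)$, followed by one of these automata:
\begin{itemize}
\item For an edge labelled $A$, the automaton of the scheme of $A$, taken negatively.
\item For an edge labelled $(p',q')$, a choice among several alternatives. One is a leaf that matches a frozen positive $\PM B'$ exactly when $(p',q',B')\in\mathcal D$. The others are the automata of the schemes of the negative types $D$ with $(p',q',\NM D)\in\mathcal D$.
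\end{itemize}
To examine $(p,q,B)$, start this automaton at $q$, and continue from $p$ with the automaton of the positive part $B$. Add the triple to $\mathcal D$ if some accepted word is generated by $\Fn_0$. The stacks have length $O(r+1)$, so the method of Section~\ref{S:algo} decides this in time $2^{O(r)}N^{O(1)}$. The argument about marks in Lemma~\ref{L:automaton} uses only times, and applies also when a run traverses an edge more than once. After polynomially many rounds, $\mathcal D$ stops growing.

Every added triple is true. Indeed, take a successful run and its net. For each traversal of an edge labelled $(p',q')$, choose a witness $\Gamma'\in\Ant(p',q')$ for the triple of $\mathcal D$ used there. Then $[\Gamma']\to\PM B'$ or $[\Gamma']\to D$, respectively, is derivable. These are the only facts about links and jumps of brackets that the ``if'' part of Theorem~\ref{T:flat} needs. So the resulting member of $\Ant(p,q)$ derives $B$.

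Every true triple is added, by induction on the number of brackets in a witness $\Gamma$. Take a flat derivation for $\Gamma\to B$, and consider a member $[\Gamma']$ of $\Gamma$ that comes from an edge labelled $(p',q')$. If it is frozen and linked to $\PM B'$, then $\Gamma'\to B'$ is derivable. If it jumps to $\NM D$, then substitution in the test shows that $\Gamma'\to\NM D$ is derivable. In both cases the succedent belongs to $\Sub$, and $\Gamma'$ has fewer brackets than $\Gamma$. So the corresponding triple eventually enters $\mathcal D$. Once this has happened for all such members, the flat derivation gives a successful run for $(p,q,B)$.
\end{proof}

\section{Lower Bounds}\label{S:lower}

All graphs in this section are simple.

\subsection{The Exponential Factor}

We adapt the types from Pentus' NP-hardness proof~\cite{Pentus06}. His reduction makes a choice between two types for each Boolean variable. We need choices among many types, and a modality will let us control them.

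Fix $m$, $q$, and distinct variables $p_i^j$ for $0\le i\le q$ and $0\le j\le m$. For $i<i'$ and $\beta\subseteq\{1,\dots,m\}$, let $E_{i,i'}(\beta)=E^m$, where
\[
E^0=p_i^0\BS p_{i'}^0,\qquad
E^j=\begin{cases}(p_i^j\BS E^{j-1})\cdot p_{i'}^j&\text{if }j\in\beta,\\[2pt]
p_i^j\BS(E^{j-1}\cdot p_{i'}^j)&\text{if }j\notin\beta.\end{cases}
\]
Write $E_i(\beta)=E_{i-1,i}(\beta)$ and $G=E_{0,q}(\{1,\dots,m\})$. Since $(u\BS X)\cdot v\to u\BS(X\cdot v)$ is derivable in $\LC$, so is $E_i(\beta)\to E_i(\varnothing)$.

\begin{lemma}\label{L:cover}
In both $\LC$ and $\LS$, the sequent $E_1(\beta_1),\dots,E_q(\beta_q)\to G$ is derivable if and only if $\beta_1\cup\dots\cup\beta_q=\{1,\dots,m\}$.
\end{lemma}

\begin{proof}
If $X,Y\to Z$ is derivable in $\LC$, then so are
\begin{align*}
(u\BS X)\cdot v,\ (v\BS Y)\cdot w&\to(u\BS Z)\cdot w, &
(u\BS X)\cdot v,\ v\BS(Y\cdot w)&\to(u\BS Z)\cdot w,\\
u\BS(X\cdot v),\ (v\BS Y)\cdot w&\to(u\BS Z)\cdot w, &
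u\BS(X\cdot v),\ v\BS(Y\cdot w)&\to u\BS(Z\cdot w).
\end{align*}
Induction on $j$ gives $E_{i,i'}(\beta),E_{i',i''}(\beta')\to E_{i,i''}(\beta\cup\beta')$. This proves the ``if'' part.

Suppose that $j$ belongs to no $\beta_i$. Each variable occurs twice, so there is only one possible pairing. In each of the $q+1$ translated formulae, step $j$ of the construction contributes one $\Ten$ and one $\Par$. In all of them, including $G^+$, the $\Ten$ lies above the $\Par$ and so must be earlier.

For each $i$, this $\Par$ separates the adjacent literals $\bar p_i^{\,j}$ and $\bar p_i^{\,j-1}$ in one formula, and this $\Ten$ separates $p_i^{j-1}$ and $p_i^j$ in the neighbouring formula. The two connectives thus share a region, and the $\Par$ must be earlier. Going once round all $q+1$ formulae, we get a cycle of strict inequalities. By Lemma~\ref{L:nets}, the sequent is not derivable.
\end{proof}

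\begin{proof}[Proof of Theorem~\ref{T:lower}(a)]
Let $k\ge2$, and take a graph with $n$ vertices and at least one edge. We first pass to a covering problem, by a standard encoding. Give the vertices distinct binary codes of length $h=\lceil\log_2n\rceil$, and write $v_t$ for the $t$th bit of $v$. The universe consists of the tuples $(i,j,t,c)$ with distinct $i,j\in\{1,\dots,k\}$, $1\le t\le h$, and $c\in\{0,1\}$. Its size is $m=O(k^2\log n)$. We form $q=k+\binom k2$ families of sets:
\begin{itemize}
\item for each $i$, the sets $\{(i,j,t,v_t)\mid j\ne i,\ 1\le t\le h\}$, one for each vertex $v$;
\item for each $i<j$, the sets $\{(i,j,t,1-u_t),\,(j,i,t,1-v_t)\mid 1\le t\le h\}$, one for each ordered pair $(u,v)$ of adjacent vertices.
\end{itemize}
The elements $(i,j,t,0)$ and $(i,j,t,1)$ occur in just two families, and each set in these families contains exactly one of them. So a choice of one set from each family covers the universe exactly when the chosen edges agree with the chosen vertices. Such a choice exists if and only if there is a $k$-clique.

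Number the families $\mathcal F_1,\dots,\mathcal F_q$, and identify the universe with $\{1,\dots,m\}$. For each $i$, put $W=\NM E_i(\varnothing)$ and
\[
A\sqcap A'=(A\SL W)\cdot W\cdot(W\BS A').
\]
If $A\to W$ and $A'\to W$ are derivable, then $A\sqcap A'$ derives each of $A$, $A'$, and $W$. Combine the types $\NM E_i(\beta)$, $\beta\in\mathcal F_i$, by $\sqcap$ along a balanced binary tree, and call the result $K_i$. Each of these types derives $W$, so $K_i$ derives each of them. Hence $\PM K_i\to E_i(\beta)$ is derivable for all $\beta\in\mathcal F_i$.

Consider the sequent
\[
\PM K_1,\dots,\PM K_q\to G .
\]
If a cover exists, it is derivable by Lemma~\ref{L:cover} and cut. Conversely, take a flat derivation for it. A frozen $\PM K_i$ would have no closing occurrence to be linked to, so every $\PM K_i$ jumps. The closing occurrences in $K_i$ have bodies $E_i(\beta)$ with $\beta\in\mathcal F_i\cup\{\varnothing\}$. Lemma~\ref{L:cover} now gives a cover.

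This sequent has $b=2$, size $(kn)^{O(1)}$, and order at most $\rho=O(k^2\log n)$. Write the assumed running time as $2^{\rho/g(\rho)}(kn)^{O(1)}$, with $g\ge1$ non-decreasing and unbounded. If $g(\rho)\ge k^2$, the first factor is $n^{O(1)}$. Otherwise $\rho$ is bounded by a function of $k$, and so is that factor.
\end{proof}

\subsection{The Polynomial Factor}

We use the following theorem, proved by Safiullin~\cite{Safiullin} for $\LC$ and by Kuznetsov~\cite{Kuznetsov} for $\LS$. For every context free language without the empty word, there are a type $H$ and one type $T_a$ for each letter $a$, such that a non-empty word $a_1\dots a_n$ belongs to the language if and only if $T_{a_1},\dots,T_{a_n}\to H$ is derivable. We write $T(a_1\dots a_n)$ for $T_{a_1}\cdot\ldots\cdot T_{a_n}$.

The encoding of cliques below follows the approach of Abboud, Backurs, and Vassilevska Williams~\cite{ABV}, who obtain a cubic lower bound for context free parsing. Nested modalities supply the fourth group of vertices.

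\begin{proof}[Proof of Theorem~\ref{T:lower}(b)]
List the $k$-cliques of the graph as $J_1,\dots,J_M$, where $M\le n^k$. We may assume $M\ge1$. For a $k$-clique $I$, let $x(I)\in\{0,1\}^n$ be its characteristic vector. Let $y(I)\in\{\bar0,\bar1\}^n$ be the reversed characteristic vector of the set of vertices adjacent to all of $I$. With four further letters $\alpha,\beta,\gamma,\delta$, define the following words, each made of \emph{blocks} that start with one of these letters:
\begin{align*}
U&=\prod_{i=1}^M\alpha\,x(J_i)\,x(J_i)\,x(J_i), & X_j&=\beta\,y(J_j)\,x(J_j),\\
Z&=\prod_{i=1}^M\gamma\,y(J_i)\,y(J_i)\,x(J_i), & Y_j&=\delta\,y(J_j).
\end{align*}
For $1\le j\le M+1$, put $W_j=X_j\dots X_M\,Z\,Y_M\dots Y_j$.

Consider a pushdown automaton that selects, in this order, one $\alpha$-block, the first $\beta$-block, two $\gamma$-blocks, and the last $\delta$-block. It skips all other blocks. Inside a selected block, it pushes every $0$ and $1$, and pops one bit for every $\bar0$ and $\bar1$. It fails if it pops $1$ while reading $\bar0$, and accepts if it completes all five blocks and reaches the end of the input. This automaton depends on neither the graph nor $k$.

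Popping $x(I)$ while reading $y(I')$ succeeds exactly when $I\cup I'$ is a $2k$-clique. On input $UW_j$ with $j\le M$, let the selected blocks belong to $K,J_j,I,I',J_j$. The automaton checks the pairs
\[
(K,J_j),\quad(J_j,I),\quad(K,I),\quad(I,I'),\quad(K,I'),\quad(I',J_j).
\]
So it accepts $UW_j$ if and only if $J_j$ is contained in a $4k$-clique. It rejects $UW_{M+1}$, which has no $\beta$-block.

Add a new letter $\#$, and add to the language all words that begin or end with $\#$. Apply the theorem quoted above to this fixed context free language. The graph then has a $4k$-clique if and only if one of the sequents
\begin{equation}\label{E:family}
T(U),\ T(W_j)\to H\qquad(1\le j\le M+1)
\end{equation}
is derivable. These sequents have no modalities, constant order, and size $O(n^{k+1})$. An $O(N^{3-\varepsilon})$ algorithm decides all of them in time $O(n^{k+(k+1)(3-\varepsilon)})$, which is $O(n^{4k-1})$.

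It remains to pack the sequents~\eqref{E:family} into one. Put
\[
P_{M+1}=T(Z),\qquad P_j=T(X_j)\cdot\PM\NM P_{j+1}\cdot T(Y_j),\qquad Q=T(U)\BS H,
\]
and consider
\begin{equation}\label{E:packed}
T_\#,\ \PM\NM P_1,\ T_\#\ \to\ H\cdot\PM\NM Q\cdot H .
\end{equation}
Its size is $O(n^{k+1})$, and its skeleton order is bounded by an absolute constant. Each $\PM$ in the antecedent has exactly one jump, to the $\NM$ directly below it, and this jump is valid.

The occurrence $\PM\NM Q$ is closing, so it is frozen in every flattening. In a flat derivation it must be linked to some $\PM\NM P_j$. Conversely, suppose that this link is valid for some $j$. Use the first $j-1$ jumps and freeze $\PM\NM P_j$. The types to its left spell $\#X_1\dots X_{j-1}$, and those to its right spell $Y_{j-1}\dots Y_1\#$. Both words are in the language, so each side derives $H$, and we obtain a flat derivation. Thus~\eqref{E:packed} is derivable if and only if some test $\NM P_j\to\NM Q$ is derivable.

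The only flattening of this test freezes both sides. So the test is equivalent to $P_j\to Q$, and hence to $T(U),P_j\to H$. In a flat derivation for the last sequent, a frozen $\PM$ would have nothing to be linked to. All jumps are therefore taken, which leaves the $j$th sequent of~\eqref{E:family}, up to the grouping of products.

So~\eqref{E:packed} is derivable if and only if the graph has a $4k$-clique. It can be written down in time $O(n^{k+1})$. An $O(N^{4-\varepsilon})$ algorithm decides it in time $O(n^{(k+1)(4-\varepsilon)})$, which is $O(n^{4k-1})$ for $k\ge5/\varepsilon$.
\end{proof}

\section{Conclusions and Future Work}\label{S:future}

Derivability in $\Lb$ and $\LbS$ takes cubic time at any fixed order, however deeply the brackets are nested. It takes quartic time if only the order of the skeleton is fixed. Under the hypotheses stated after Theorem~\ref{T:lower}, neither exponent can be lowered by a combinatorial algorithm, and the dependence on the order cannot be subexponential.

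Several questions remain. Our lower bounds on the polynomial factor leave room for fast matrix multiplication, and we do not know whether it can speed up the deduction system of Section~\ref{S:algo}. We have not optimised the base of the exponential factor or the degree of the polynomial in Theorem~\ref{T:parse}. Finally, the non-associative Lambek calculus is polynomial at every order~\cite{deGroote} and embeds into the calculus with brackets. It would be interesting to have a parameter that explains this fact and Theorem~\ref{T:main} together.

\end{document}
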